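\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\A}{\mathcal A}
\newcommand{\F}{\mathcal F}
\newcommand{\D}{\mathcal D}
\newcommand{\lan}{\langle}
\newcommand{\ran}{\rangle}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\hgt}{ht}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem*{theorem*}{Theorem}
\numberwithin{equation}{section}

\begin{document}
\title[Continuous deformations and dimension]{Continuous deformations of noncommutative Euclidean spaces and their dependence on the dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give explicit Lip$^{\frac12}$ deformations of the Heisenberg relations. The constant $800{,}000$ in Gao's theorem becomes $\sqrt2$, which is within a factor $2$ of the best possible. A second deformation has constant $2\sqrt{d-1}$ in all directions with respect to the largest entry of the parameter, and this order is optimal. Along a line of parameters we obtain an estimate in the operator norm that does not depend on $d$. We prove that on the whole parameter space no such estimate holds, for any modulus of continuity.
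\end{abstract}
\maketitle

\section{Introduction}
The Heisenberg relations $[P_j,P_k]=-i\theta_{jk}I$ describe the coordinates of a noncommutative Euclidean space. Here $\theta$ belongs to the space $\A(d)$ of real skew-symmetric $d\times d$ matrices, $d\ge2$. Put $\theta(v,w)=\sum\theta_{jk}v_jw_k$. A \emph{$\theta$-representation} is a strongly continuous map $u:\R^d\to U(H)$ with
\[u(v)u(w)=e^{\frac i2\theta(v,w)}u(v+w).\]
We write $u(tv)=e^{itP_v}$ and $P_j=P_{e_j}$. The inequality $\|P_v-P'_v\|\le c$ includes the equality of the domains. It is equivalent to $\|u(tv)-u'(tv)\|\le c|t|$ for all $t$ \cite[Proposition 2.3]{Gao}. A \emph{deformation} is a choice of a $\theta$-representation $u(\theta,\cdot)$, with generators $P_v(\theta)$, for every $\theta\in\A(d)$, all on one Hilbert space. We write $\|\theta\|$ for the operator norm and $\|\theta\|_\infty=\max|\theta_{jk}|$.

Haagerup and R{\o}rdam \cite{HR} found Lip$^{\frac12}$ paths of generators for the rotation algebras. Gao extended their method to the noncompact case.

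\begin{theorem*}[{\cite[Theorem 1.2]{Gao}}]
With $C=800{,}000$, there is a deformation such that
\begin{equation}\label{gao}
\|P_j(\theta)-P_j(\theta')\|\le C\sum_k|\theta_{jk}-\theta'_{jk}|^{\frac12}\qquad\text{for all }j,\theta,\theta'.
\end{equation}
\end{theorem*}

Later improvements come from dilation theory. For \emph{two} given matrices, one of them nonsingular, Gerhold and Shalit \cite{GS} found representations with
\begin{equation}\label{gs}
\|P_j-P'_j\|\le\tfrac5{\sqrt2}\|\theta-\theta'\|^{\frac12}.
\end{equation}
Gerhold, Pandey, Shalit and Solel \cite{GPSS} had proved an estimate of this type for noncommutative tori, and lifted it along one-parameter paths. Our first result concerns all parameters at once.

\begin{theorem}\label{main}
Let $H$ be an infinite dimensional Hilbert space.
\begin{enumerate}
\item[i)] There is a deformation on $H$ satisfying \eqref{gao} with $C=\sqrt2$. No deformation satisfies it with $C<1/\sqrt2$.
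\item[ii)] There is a deformation on $H$ such that, for all $v\in\R^d$ and $\theta,\theta'\in\A(d)$,
\[\|P_v(\theta)-P_v(\theta')\|\le2\sqrt{d-1}\,|v|\,\|\theta-\theta'\|_\infty^{\frac12}.\]
The factor $2\sqrt{d-1}$ cannot be replaced by anything smaller than $\frac12\sqrt{d-1}$.
\end{enumerate}
\end{theorem}

The two deformations are different. When all entries of $\theta$ move by the same amount, the constant in \eqref{gao} is of order $d$, and that of \cite[Corollary 3.4]{Gao} for general $v$ is of order $d^2$.

On a line of parameters we determine the best estimate in every direction, up to a factor $2$. Let $\mathcal G(\eta)$ be the set of real symmetric matrices $G$ with $G-\frac i2\eta\ge0$.

\begin{theorem}\label{line}
Let $\theta,\eta\in\A(d)$.
\begin{enumerate}
\item[i)] For each $G\in\mathcal G(\eta)$ there are $(\theta+t\eta)$-representations, $t\in\R$, on one Hilbert space, whose generators satisfy
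\[\|P_v(t)-P_v(t')\|\le2|t-t'|^{\frac12}G(v,v)^{\frac12}.\]
\item[ii)] If a $\theta$-representation and a $(\theta+\eta)$-representation have bounded differences $P_j-P'_j$, then some $G\in\mathcal G(\eta)$ satisfies $G(v,v)^{\frac12}\le\|P_v-P'_v\|$ for all $v$.
\end{enumerate}
\end{theorem}

The choice $G=\frac12\|\eta\|I$ gives \eqref{gs} with $\sqrt2$ in place of $5/\sqrt2$. One would therefore like to have \eqref{gs} for a whole deformation, with a universal constant. This is impossible.

\begin{theorem}\label{no}
Let $\omega:[0,\infty)\to[0,\infty)$ be concave and nondecreasing with $\omega(0+)=0$. For all sufficiently large $d$, no deformation satisfies
\begin{equation}\label{mod}
\|P_j(\theta)-P_j(\theta')\|\le\omega(\|\theta-\theta'\|)\qquad\text{for all }j,\theta,\theta'.
\end{equation}
If \eqref{mod} holds with $\omega(s)=Cs^{\frac12}$, then $C\ge c\,d^{1/120}$ for a universal $c>0$.
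\end{theorem}

Thus the best $C$ for the operator norm lies between $c\,d^{1/120}$ and $2\sqrt{d-1}$. We do not determine its exact order.

Section 2 proves Theorem \ref{line} and Theorem \ref{main} i). Section 3 proves Theorem \ref{main} ii), and Section 4 proves Theorem \ref{no}. Section 5 records consequences for noncommutative tori.

\section{Deformation of the Heisenberg relations along a line}
Inner products are linear in the second variable. For a $\theta$-representation, the space $\D=\bigcap_j\operatorname{dom}P_j$ is invariant under $u$, and $P_v=\sum v_jP_j$ on $\D$. Differentiating the commutation relation gives
\begin{equation}\label{basic}
u(y)^*P_ku(y)=P_k+(\theta y)_k,\qquad2\im\lan P_v\zeta,P_w\zeta\ran=-\theta(v,w)\|\zeta\|^2\quad(\zeta\in\D).
\end{equation}

As in \cite{GPSS,GS}, our building blocks are Weyl operators. Let $X$ be a nonatomic $\sigma$-finite measure space. Following \cite{Gui}, we realize the symmetric Fock space $\F(X)$ over $L_2(X)$ as functions of finite sets $S\subset X$, with the measure $dS=\sum_n\frac1{n!}dx_1\cdots dx_n$. Then
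\[(a^*(h)\psi)(S)=\sum_{x\in S}h(x)\psi(S\setminus x),\qquad(a(h)\psi)(S)=\int\overline{h(x)}\psi(S\cup x)\,dx.\]
If $v\mapsto h_v\in L_2(X)$ is real linear and
\begin{equation}\label{weyl}
-2\im\lan h_v,h_w\ran=\theta(v,w),
\end{equation}
then the closures of $a^*(h_v)+a(h_v)$ generate a $\theta$-representation. A direct integral of these is again a $\theta$-representation. In such an integral, a vector is analytic for $P_v$ if it has a bounded number of particles and is supported on fibres where $\|h_v\|$ is bounded. A dense space of such vectors is a core \cite{Nel}.

\begin{proof}[Proof of Theorem \ref{line} i)]
By tensoring with a fixed $\theta$-representation we may assume $\theta=0$. Put $z(v)=(G-\frac i2\eta)^{\frac12}v\in\mathbb C^d$. Then $|z(v)|^2=G(v,v)$ and $-2\im\lan z(v),z(w)\ran=\eta(v,w)$.

A \emph{letter} is a pair $x=(s,k)\in X=\R\times\{1,\dots,d\}$, and $s$ is its position. Let $H=\bigoplus_{n\ge0}L_2(X^n)$ be the space of functions of words. For $a,b\in\R$ and $x=(s,k)$ set
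\[c_v(a,x,b)=\begin{cases}z(v)_k,&a<s<b,\\ \overline{z(v)_k},&b<s<a,\\0,&\text{otherwise.}\end{cases}\]
Let $\D_0$ consist of the functions supported on words of bounded length with bounded positions. On $\D_0$ define
\[(L_v(t)\psi)(x_1,\dots,x_n)=\sum_{i=1}^nc_v(s_{i-1},x_i,s_{i+1})\,\psi(x_1,\dots,\widehat{x_i},\dots,x_n),\]
where $s_i$ is the position of $x_i$, $s_0=0$ and $s_{n+1}=t$.

Fix $t$. Call $x_i$ a \emph{turning letter} if $s_i$ is not between $s_{i-1}$ and $s_{i+1}$. Inserting or deleting a non-turning letter does not change the turning letters. Let $r_1,\dots,r_m$ be their positions, put $r_0=0$ and $r_{m+1}=t$, and let $I_l$ be the interval between $r_l$ and $r_{l+1}$. The other letters come in monotone runs. So, outside a null set, a word is the same as its sequence of turning letters together with a finite subset of the disjoint union $Y=\bigsqcup_{l=0}^mI_l\times\{1,\dots,d\}$. This identification preserves measure. Hence $H$ is the direct integral of the spaces $\F(Y)$ over all possible sequences of turning letters.

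On each fibre $L_v(t)=a^*(h_v)$, where $h_v$ equals $z(v)$ on $I_l$ if $r_l<r_{l+1}$, and $\overline{z(v)}$ otherwise. Therefore
\[-2\im\lan h_v,h_w\ran=\sum_{l=0}^m(r_{l+1}-r_l)\,\eta(v,w)=t\eta(v,w).\]
By \eqref{weyl} we obtain a $t\eta$-representation. Its generator $P_v(t)$ has $\D_0$ as a core and equals $L_v(t)+L_v(t)^*$ there.

Only the term $i=n$ of $L_v(t)$ depends on $t$. Let $t'<t$. The difference $c_v(a,x,t)-c_v(a,x,t')$ vanishes unless $t'\le s\le t$. For $t'<s<t$ it equals $z(v)_k$ if $s>a$, and $-\overline{z(v)_k}$ if $s<a$. Integrating over the last letter gives
\[\|(L_v(t)-L_v(t'))\psi\|^2=(t-t')\,|z(v)|^2\|\psi\|^2.\]
Adding the adjoint gives the estimate.
\end{proof}

\begin{proof}[Proof of Theorem \ref{line} ii)]
Let $u,u'$ be the two representations. The automorphisms $\operatorname{Ad}u(v)$ of $B(H)$ commute, so by the Markov--Kakutani theorem they have an invariant state $\varphi$. On the GNS space of $\varphi$ define unitaries
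\[\pi(v)[x]=[u'(v)xu(v)^*].\]
They satisfy $\pi(v)\pi(w)=e^{\frac i2\eta(v,w)}\pi(v+w)$. For $\Omega=[1]$ we have
\[\|\pi(tv)\Omega-\Omega\|\le\|u'(tv)-u(tv)\|\le|t|\,\|P_v-P'_v\|.\]
Hence $\pi$ is strongly continuous on the cyclic subspace of $\Omega$. Moreover, $\Omega$ is in the domain of its generators $X_v$, with $\|X_v\Omega\|\le\|P_v-P'_v\|$. Put $G(v,w)=\operatorname{Re}\lan X_v\Omega,X_w\Omega\ran$. By \eqref{basic}, $G-\frac i2\eta$ is a Gram matrix, so $G\in\mathcal G(\eta)$.
\end{proof}

Complex conjugation shows that every $G\in\mathcal G(\eta)$ satisfies $G\ge\pm\frac i2\eta$. Thus, in the situation of Theorem \ref{line} ii),
\begin{equation}\label{low}
\sup_{|v|=1}\|P_v-P'_v\|\ge(\|\eta\|/2)^{\frac12}.
\end{equation}

\begin{proof}[Proof of Theorem \ref{main} i)]
Apply Theorem \ref{line} i) with $d=2$, $\theta=0$, $\eta_{12}=1$ and $G=\frac12I$. This gives a deformation $u^{(2)}(t,\cdot)$ of the plane with constant $\sqrt2$. For general $d$ we use Gao's tensor product
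\[u(\theta,v)=\bigotimes_{j<k}u^{(2)}\big(\theta_{jk},(v_j,v_k)\big).\]
It is a $\theta$-representation, and the triangle inequality gives \eqref{gao} with $C=\sqrt2$. The Hilbert space is separable and infinite dimensional, so a multiple of it is isomorphic to $H$.

If $\eta_{12}=-\eta_{21}=1$, then every $G\in\mathcal G(\eta)$ has $G_{11}G_{22}\ge\frac14$. Taking the other entries of $\eta$ to be zero, Theorem \ref{line} ii) gives $C\ge1/\sqrt2$.
\end{proof}

\section{Deformation of noncommutative Euclidean spaces}
The tensor product adds up the errors of its factors. To add their squares instead, we couple all factors through a single frozen particle. Splitting a Fock space at its last particle is familiar from the It\^o--Clark representation of martingales. Here the ordering of the particles depends on $\theta$.

\begin{prop}\label{graph}
Let $\mathcal E$ be the edge set of a graph on $\{1,\dots,d\}$ with maximal degree $\Delta\ge1$. For the matrices $\theta\in\A(d)$ supported on $\mathcal E$ there are $\theta$-representations on one separable Hilbert space with
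\[\|P_v(\theta)-P_v(\theta')\|\le2\sqrt\Delta\,|v|\,\|\theta-\theta'\|_\infty^{\frac12}.\]
\end{prop}

\begin{proof}
Write edges as $e=(j,k)$ with $j<k$. Let $X=\mathcal E\times\{+,-\}\times(0,\infty)$ and $H=\F(X)$. For a point $(e,\pm,a)\in X$ and a finite set $S\subset X$ define
\begin{gather*}
h_v(e,\pm,a)=\tfrac12(v_j\mp iv_k),\qquad\hgt_\theta(e,\pm,a)=a\mp\theta_e,\\
\lambda_\theta(S)=\max\big(\{\|\theta\|_\infty\}\cup\hgt_\theta(S)\big).
\end{gather*}
For $\lambda\ge\|\theta\|_\infty$, the set $X_\lambda=\{\hgt_\theta<\lambda\}$ consists of the intervals $(0,\lambda\pm\theta_e)$. Hence, whatever the value of $\lambda$,
\begin{equation}\label{cancel}
-2\im\int_{X_\lambda}\overline{h_v}h_w=\sum_{e}\tfrac12(v_jw_k-v_kw_j)\big((\lambda+\theta_e)-(\lambda-\theta_e)\big)=\theta(v,w).
\end{equation}
Almost every $S$ either lies in $X_{\|\theta\|_\infty}$ or has a unique highest point, of height greater than $\|\theta\|_\infty$. In the second case we call this point the \emph{$\theta$-top} of $S$. Conditioning on it gives
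\[H=\F(X_{\|\theta\|_\infty})\oplus\int^\oplus_{\hgt_\theta(x)>\|\theta\|_\infty}\F(X_{\hgt_\theta(x)})\,dx.\]
On each fibre $\F(X_\lambda)$ take the Weyl operators of $h_v1_{X_\lambda}$. By \eqref{weyl} and \eqref{cancel} this defines a $\theta$-representation on $H$.

The functions supported on sets $S$ of bounded cardinality with bounded coordinates $a$ form a core, which does not depend on $\theta$. On this core $P_v(\theta)=M_v(\theta)+M_v(\theta)^*$, where
\[(M_v(\theta)\psi)(S)=\int\overline{h_v(x)}\;1_{\{\hgt_\theta(x)<\lambda_\theta(S)\}}\,\psi(S\cup x)\,dx.\]
Let $\kappa(S,x)\in\{0,\pm1\}$ be the difference of these indicator functions for $\theta$ and $\theta'$. Put $\eta=\theta-\theta'$ and $\mu=\lambda_\theta(S)-\lambda_{\theta'}(S)$. Then $|\mu|\le\|\eta\|_\infty$, so
\[\int|h_v(x)|^2|\kappa(S,x)|\,dx=\sum_e\tfrac14(v_j^2+v_k^2)\big(|\mu+\eta_e|+|\mu-\eta_e|\big)\le\tfrac12\Delta\|\eta\|_\infty|v|^2.\]
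Almost everywhere, $\kappa(S,x)\ne0$ implies that $x$ is the $\theta$-top or the $\theta'$-top of $S\cup x$. A given set has at most two such points. Therefore
\[\iint|\kappa(S,x)||\psi(S\cup x)|^2dx\,dS=\int\sum_{x\in S}|\kappa(S\setminus x,x)||\psi(S)|^2dS\le2\|\psi\|^2.\]
By the Cauchy--Schwarz inequality, $\|M_v(\theta)-M_v(\theta')\|^2\le\Delta\|\eta\|_\infty|v|^2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main} ii)]
Apply Proposition \ref{graph} to the complete graph. For the lower bound let $\eta_{jk}=-\eta_{kj}=1$ for $j\le d/2<k$, with all other entries zero. Then $\|\eta\|_\infty=1$ and $\|\eta\|=(\lfloor d/2\rfloor\lceil d/2\rceil)^{\frac12}\ge(d-1)/2$. Now use \eqref{low}.
\end{proof}

\section{The obstruction in high dimension}
We prove Theorem \ref{no} by choosing $\theta$ at random. A uniformly continuous Hilbert space valued function of $\theta$ hardly depends on a typical row. This is in the spirit of the metric cotype inequalities of \cite{MN}. It will force half of the commutator $[P_j,P_k]$ to come from the dependence of $P_j$ on the $j$-th row (Lemmas \ref{half} and \ref{resample}). A second argument shows that this contribution is small (Lemma \ref{small}).

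Assume \eqref{mod}, and put $C=\max\{1,\omega(1)\}$. By concavity, $\omega(as)\le(1+a)\omega(s)$. The symbols $\lesssim$ and $O(\cdot)$ hide only universal constants. Fix parameters
\[0<t\le1,\qquad0<\tau\le1,\qquad1\le R\le\sqrt d.\]

The operators $P_j(0)$ commute strongly. After subtracting from $P_j(\theta)$ scalars that do not depend on $\theta$, we can choose a unit vector $\xi$ with $\|P_j(0)\xi\|\le1$ for all $j$. The space $\D$ does not depend on $\theta$. Define closed operators $D_\theta:\D\to H^d$ and contractions $J_\theta$ by
\[D_\theta\zeta=d^{-\frac12}(P_j(\theta)\zeta)_j,\qquad J_\theta=(1+K^{-2}D_\theta^*D_\theta)^{-1}.\]
Here $K=K_0C$, with a universal $K_0\ge1$ chosen below. The spectral theorem gives
\[\|D_\theta J_\theta\|\le K,\qquad\|D_\theta^*D_\theta J_\theta\|\le K^2,\qquad\|\zeta-J_\theta\zeta\|\le\|D_\theta\zeta\|/K.\]
For a closed densely defined $D$ with associated $J$, the first column of $\big(1+\frac iK\big(\begin{smallmatrix}0&D^*\\D&0\end{smallmatrix}\big)\big)^{-1}$ is $(J,-\frac iKDJ)$. So the resolvent identity gives
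\begin{equation}\label{res}
\|J-J'\|\le\|D-D'\|/K,\qquad\|DJ-D'J'\|\le\|D-D'\|.
\end{equation}
Note that $\|D_\theta-D_{\theta'}\|\le\omega(\|\theta-\theta'\|)$. Put
\[f(\theta,y)=u(\theta,y)\xi,\qquad F(\theta,y)=J_\theta f(\theta,y).\]

On smooth vectors $P_kP_j^2P_k=\frac12(P_j^2P_k^2+P_k^2P_j^2)+\theta_{jk}^2$. These vectors form a core for $D_\theta^*D_\theta=\frac1d\sum P_j^2$ by Nelson's theorem \cite{Nel}. Summing over $j,k$, we find that $P_kF\in\D$ and
\begin{equation}\label{four}
\frac1{d^2}\sum_{j,k}\|P_j(\theta)P_k(\theta)F(\theta,y)\|^2\le K^4+\|\theta\|^2.
\end{equation}

Now let $\theta_{jk}$ $(j<k)$ and the coordinates of $g\in\R^d$ be independent $N(0,1/d)$ variables. Every fixed moment of $\|\theta\|$ and of $|g|$ is bounded uniformly in $d$. We use this with H\"older's inequality without further comment. Write $\|\cdot\|_2$ for the $L_2$ norm of a random vector, and set
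\[F=F(\theta,Rg),\qquad b_j=P_j(\theta)F,\qquad|b|^2=\frac1d\sum_j\|b_j\|^2\le K^2.\]
We equip $d$-tuples with this normalized norm. By \eqref{basic},
\[\|D_\theta f(\theta,Rg)\|\le\|D_\theta\xi\|+\|\theta\||g|,\qquad\|D_\theta\xi\|\le1+\omega(\|\theta\|)\lesssim C(1+\|\theta\|).\]
We can therefore fix $K_0$ so that $\E\|F\|^2\ge\frac34$.

Let $T_\tau$ be the Ornstein--Uhlenbeck semigroup in the variable $\theta$. Let $\E_j$ denote integration over the $j$-th row and column of $\theta$. A Hermite monomial of degree $m$ involves at most $2m$ rows, and $2me^{-2m\tau}\le1/\tau$. Hence, for every Hilbert space valued $V$,
\begin{equation}\label{inf}
\sum_j\|(1-\E_j)T_\tau V\|_2^2\le\tau^{-1}\|V\|_2^2.
\end{equation}

\begin{lemma}\label{smooth}
With $\varepsilon=CR^2\omega(\sqrt\tau)$, we have $\|F-T_\tau F\|_2\lesssim\varepsilon$ and $\|b-T_\tau b\|_2\lesssim C\varepsilon$.
\end{lemma}

\begin{proof}
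First fix $\theta,\theta'$. Put $A_k=P_k(\theta')-P_k(\theta)$ and $\delta=\omega(\|\theta-\theta'\|)$. Duhamel's formula gives
\[\|f(\theta,y)-f(\theta',y)\|\le\int_0^1\Big\|\sum_ky_kA_kf(\theta,sy)\Big\|\,ds.\]
Let $\gamma=\sqrt d\,g$, a standard Gaussian vector, and let $\phi(\gamma)=f(\theta,sRg)$. Since $\partial_{y_k}f=iu(\theta,y)(P_k(\theta)+\frac12(\theta y)_k)\xi$, we have $\|\nabla\phi\|_2\lesssim RC(1+\|\theta\|)$, where $\|\nabla\phi\|^2=\sum_k\|\partial_k\phi\|^2$.

Write $\gamma_k=\partial_k+\partial_k^*$ and $V_k=A_k\phi$. Gaussian integration by parts gives
\[\Big\|\sum_k\partial_k^*V_k\Big\|_2^2=\sum_k\|V_k\|_2^2+\sum_{k,l}\E\lan\partial_lV_k,\partial_kV_l\ran\le d\delta^2(1+\|\nabla\phi\|_2^2).\]
Also $\|\sum_k\partial_kV_k\|_2\le\sqrt d\,\delta\|\nabla\phi\|_2$. Consequently
\[\big(\E_g\|f(\theta,Rg)-f(\theta',Rg)\|^2\big)^{\frac12}\lesssim CR^2(1+\|\theta\|)\,\delta.\]
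By \eqref{res} the same bound holds for $F$, and $K$ times this bound holds for $b$.

Now take $\theta'=e^{-\tau}\theta+(1-e^{-2\tau})^{\frac12}\tilde\theta$, with $\tilde\theta$ an independent copy of $\theta$. Then $\delta\le(1+\|\theta\|+2\|\tilde\theta\|)\,\omega(\sqrt\tau)$. Mehler's formula and Jensen's inequality finish the proof.
\end{proof}

For a random $d$-tuple $\beta$ define
\[Q(\beta)=\frac1d\sum_{j,k}\E\,\theta_{jk}\im\lan\beta_j,\beta_k\ran,\qquad Q_1(\beta)=\frac1d\sum_{j,k}\E\,\theta_{jk}\im\lan\beta_j,\E_j\beta_k\ran,\]
and put
\[\rho=C^2\varepsilon+\frac{C^2}\tau\sqrt{\frac{\log d}d}.\]

\begin{lemma}\label{half}
$Q_1(b)\le-\frac3{16}+O(\rho)$.
\end{lemma}

\begin{proof}
Let $N=\frac1d\sum\theta_{jk}^2$, so that $\E|N-1|\lesssim1/d$. By \eqref{basic},
\[Q(b)=-\tfrac12\E\,N\|F\|^2\le-\tfrac38+O(1/d).\]
Put $\beta=T_\tau b$. Since $|b|,|\beta|\le K$, we have $|Q(b)-Q(\beta)|\lesssim K\|b-\beta\|_2$. The $j$-th row is independent of $\E_jV$, so
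\[\Big\|\sum_k\theta_{jk}\E_jV_k\Big\|_2\le\|V\|_2\]
for every $d$-tuple $V$. Thus also $|Q_1(b)-Q_1(\beta)|\le2K\|b-\beta\|_2$. Both differences are $O(\rho)$ by Lemma \ref{smooth}. It remains to show that $Q(\beta)=2Q_1(\beta)+O(\rho)$.

Insert into $Q(\beta)$ the identity
\begin{align*}
\lan\beta_j,\beta_k\ran={}&\lan\beta_j,\E_j\beta_k\ran+\lan\E_k\beta_j,\beta_k\ran-\lan\E_k\beta_j,\E_j\beta_k\ran\\
&+\lan(1-\E_k)\beta_j,(1-\E_j)\beta_k\ran.
\end{align*}
By skew-symmetry, each of the first two terms contributes $Q_1(\beta)$. The third term is independent of $\theta_{jk}$ and contributes $0$. The last contributes at most $\E\,\|\theta\|_\infty Z$ in absolute value, where $Z=\sum_j|(1-\E_j)\beta|^2$. We have $Z\le4dK^2$, and $\E Z\le K^2/\tau$ by \eqref{inf}. Finally, $\|\theta\|_\infty\le4\sqrt{(\log d)/d}$ outside an event of probability at most $d^{-6}$. Hence $\E\,\|\theta\|_\infty Z\lesssim\rho$.
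\end{proof}

For the next two lemmas fix $j$. Let $\theta'$ be obtained from $\theta$ by resampling the $j$-th row and column. Put $P'_v=P_v(\theta')$ and $F'=F(\theta',Rg)$. For $x\in\R^d$, let $\theta'[x]\in\A(d)$ be $\theta'$ with the entries $(j,k)$ and $(k,j)$ replaced by $x_k$ and $-x_k$, for $k\ne j$. Set
\[B(x)=P_j(\theta'[x])-P'_j.\]
Then
\begin{equation}\label{B}
\|B(x)\|\le C(1+|x|+\|\theta'\|),\qquad\|B(x)-B(x')\|\le\omega(|x-x'|).
\end{equation}
Let $w_k=\theta_{jk}$ for $k\ne j$, and let $w_j$ be a new independent $N(0,1/d)$ variable. Then $w$ has the law of $g$, it is independent of $(\theta',g)$, and $\theta=\theta'[w]$. Define
\[\alpha_j=\E\im\lan B(w)F',P'_wF'\ran.\]

\begin{lemma}\label{resample}
$Q_1(b)=\frac1d\sum_j\alpha_j+O(\rho)$.
\end{lemma}

\begin{proof}
The variable $w_j$ is centered and independent of everything else, so
\[Q_1(b)=\frac1d\sum_j\E\im\lan P_j(\theta)F,P'_wF'\ran.\]
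Write
\[P_j(\theta)F=B(w)F'+P'_jF'+B(w)(F-F')+P'_j(F-F').\]
The first term gives $\alpha_j$. The second gives $0$, because $w$ is centered and independent of $(\theta',g)$.

For fixed $(\theta',g)$, the vector $P'_wF'$ is Gaussian with second moment at most $K^2$. So by \eqref{B} the third term contributes $O(C^2\|F-F'\|_2)$. The fourth contributes at most $\|F-F'\|_2\|P'_jP'_wF'\|_2$. For each $j$ the pair $(\theta',g)$ has the law of $(\theta,g)$. Hence \eqref{four} gives $\frac1d\sum_j\|P'_jP'_wF'\|_2^2\lesssim C^4$. Finally, by Lemma \ref{smooth} and \eqref{inf},
\[\frac1d\sum_j\|F-F'\|_2^2=\frac2d\sum_j\|(1-\E_j)F\|_2^2\lesssim\varepsilon^2+\frac1{d\tau}.\]
The Cauchy--Schwarz inequality completes the proof.
\end{proof}

\begin{lemma}\label{small}
$\displaystyle|\alpha_j|\lesssim\frac{\omega(t)}{tR}+tRC^3+d^{-\frac12}$.
\end{lemma}

\begin{proof}
Put $\Psi(x,y)=\lan F(\theta',y),B(x)F(\theta',y)\ran$. We estimate
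\[I=\E\big[\Psi(w,R(g+tw))-\Psi(w,R(g-tw))\big]\]
in two ways.

Comparing covariances shows that $(w,g\pm tw)$ has the same law as
\[\Big(\frac{w\pm tg}{\sqrt{1+t^2}},\ \sqrt{1+t^2}\,g\Big).\]
Both pairs are independent of $\theta'$. After this substitution the sign appears only in the argument of $B$. So \eqref{B} gives
\[|I|\le\E\,\omega(2t|g|)\lesssim\omega(t).\]

On the other hand, $f(\theta',Rg+sw)$ equals $e^{isP'_w}f(\theta',Rg)$ up to a phase. By \eqref{basic}, conjugation by $e^{isP'_w}$ changes $D_{\theta'}$ by an operator of norm $d^{-\frac12}|s\theta'w|$. By \eqref{res}, it changes $J_{\theta'}$ by at most $K^{-1}d^{-\frac12}|s\theta'w|$. Hence
\[I=\E[\chi(tR)-\chi(-tR)]+O(tRd^{-\frac12}),\qquad\chi(s)=\lan e^{isP'_w}F',B(w)e^{isP'_w}F'\ran.\]
Here $\E\chi'(0)=-2\alpha_j$ and $|\chi''|\le4\|B(w)\|\,\|(P'_w)^2F'\|$. By Wick's formula and \eqref{four},
\[\E_w\|(P'_w)^2F'\|^2\le3(K^4+\|\theta'\|^2).\]
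Taylor's formula now gives
\[I=-4tR\alpha_j+O(t^2R^2C^3+tRd^{-\frac12}).\]
Comparing the two estimates for $I$ proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{no}]
By Lemmas \ref{half}--\ref{small}, there is a universal $c\in(0,1)$ such that
\begin{equation}\label{master}
\frac{\omega(t)}{tR}+tRC^3+C^3R^2\omega(\sqrt\tau)+\frac{C^2}\tau\sqrt{\frac{\log d}d}\ \ge\ 4c
\end{equation}
whenever $0<t,\tau\le1\le R\le\sqrt d$.

Put $a=c/C^3$. Choose $t\le a$ with $\omega(t)\le ca$, and let $R=a/t$. Then choose $\tau$ with $C^3R^2\omega(\sqrt\tau)\le c$. These choices do not depend on $d$, and they make each of the first three terms of \eqref{master} at most $c$. Therefore
\[d<R^2\qquad\text{or}\qquad\sqrt{d/\log d}\le C^2/(c\tau).\]
This bounds $d$ in terms of $\omega$.

Now let $\omega(s)=Cs^{\frac12}$. By Theorem \ref{line} ii) we have $C\ge1/\sqrt2$, so we may assume $C\ge1$. We can take
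\[t=c^4C^{-8},\qquad R=c^{-3}C^5,\qquad\tau=c^{28}C^{-56}.\]
In both cases $d/\log d\lesssim C^{116}$, and hence $C\gtrsim d^{1/120}$.
\end{proof}

\section{Consequences for noncommutative tori}
If $u$ is a $\theta$-representation, the unitaries $U_j=u(\sqrt{2\pi}\,e_j)$ satisfy $U_jU_k=\sigma_{jk}U_kU_j$ with $\sigma_{jk}=e^{2\pi i\theta_{jk}}$. Following \cite{HR,Gao}, let $\varrho(\sigma,\sigma')$ be the infimum of $\max_j\|U_j-U'_j\|$ over all tuples satisfying the relations for $\sigma$ and for $\sigma'$ on a separable infinite dimensional Hilbert space.

\begin{cor}
\begin{enumerate}
\item[i)] There are maps $U_j:\A(d)\to U(H)$ satisfying these relations, with
\[\|U_j(\theta)-U_j(\theta')\|\le2\sqrt\pi\sum_k|\theta_{jk}-\theta'_{jk}|^{\frac12}.\]
There are also such maps with
\[\|U_j(\theta)-U_j(\theta')\|\le\sqrt{8\pi(d-1)}\,\|\theta-\theta'\|_\infty^{\frac12}.\]
\item[ii)] $\varrho(\sigma,\sigma')\le\sqrt\pi\,(d-1)^{\frac14}\max_{j,k}|\sigma_{jk}-\sigma'_{jk}|^{\frac12}$.
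\end{enumerate}
\end{cor}

\begin{proof}
Part i) follows from Theorem \ref{main}. For ii), choose the lifts $\theta,\theta'$ so that $\eta=\theta'-\theta$ has entries in $[-\frac12,\frac12]$. Then $|\eta_{jk}|\le\frac14|\sigma_{jk}-\sigma'_{jk}|$. The matrix $G=\frac12(\eta^*\eta)^{\frac12}$ lies in $\mathcal G(\eta)$, and
\[G_{jj}\le\tfrac12|\eta e_j|\le\tfrac12\sqrt{d-1}\,\|\eta\|_\infty.\]
Now apply Theorem \ref{line} i).
\end{proof}

In \cite[Proposition 4.4]{Gao} the factor in ii) is $24(d-1)$, and the operator norm estimate of \cite{GPSS} gives order $\sqrt d$. Unlike the paths in \cite{HR}, the maps in i) are not periodic in $\theta$.

\end{document}
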